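# The secrecy capacity region of the two-user interference channel with conferencing transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user interference channel with confidential messages, arbitrary link strengths, arbitrary conference rates and rate-limited common randomness. For the linear deterministic model we determine the capacity region exactly. For the real Gaussian model we determine it to within a gap controlled by the rational approximations of the cross-ratio of the gains. For almost every cross-ratio the gap is bounded uniformly in the powers and cooperation rates. It is also bounded, with no exceptional gains, whenever the direct and cross link exponents have different sums. Finally, without cooperation, the channel has $2/3$ secure sum degrees of freedom if and only if the cross-ratio is irrational.

## 1. The problem and previous results

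Logarithms are to base 2, and $\{i,j\}=\{1,2\}$ throughout. The **Gaussian model** is
$$Y_k=h_{k1}X_1+h_{k2}X_2+Z_k,\qquad k=1,2,$$
with real gains, unit average input powers and standard Gaussian noises. Put $n_{ki}=(\log|h_{ki}|)^+$.

In the **deterministic model** the $n_{ki}$ are nonnegative integers. Signals lie in $\mathbb F_2((z^{-1}))$, where $|x|=2^{\deg x}$ and $\lfloor x\rfloor$ is the polynomial part. Inputs satisfy $|X_i|<1$, and
$$Y_k=\lfloor z^{n_{k1}}X_1+z^{n_{k2}}X_2\rfloor .$$
This is the usual shift-matrix model.

Transmitter $i$ has an independent uniform message $W_i$ of rate $R_i$ and private randomness. For block length $N$, the transmitters share $NC_0$ random bits. They also hold a secure interactive conference in which $i$ sends at most $NC_{ij}$ bits to $j$. Write
$$C=C_0+C_{12}+C_{21}.$$
Receiver $i$ must decode $W_i$ with vanishing error probability, and we require $I(W_i;Y_j^N)=o(N)$. The capacity region is $\mathcal C$. Causal conferencing, as in [1], gives the same region, because each conference can be held during the preceding block.

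Without secrecy, the Gaussian region is known to within a constant gap, both without cooperation (Etkin, Tse and Wang [2]) and with it (Wang and Tse [3]). The secrecy problem goes back to Liu, Marić, Spasojević and Yates [4]. The best previous results known to me are the following.

- **Conferencing.** Mohapatra and Murthy [1] give bounds for the symmetric channel that meet in some parameter ranges. Mohapatra, Murthy and Lee [5] solve the symmetric deterministic Z-channel with one-way cooperation.
- **No cooperation.** Geng, Tandon and Jafar [6] and Chen [7] determine the symmetric capacity of the symmetric deterministic channel. Chen [7] finds the sum generalized degrees of freedom (GDoF) of the symmetric Gaussian channel for almost all gains. He also finds the sum capacity within 11 bits in a regime where jamming is unnecessary. Chan and Jafar [8] give the GDoF region of the Z-channel.
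- **Degrees of freedom.** Xie and Ulukus [9] obtain the sum value $2/3$ for almost all gains. For the wiretap channel with a helper ($R_2=0$), He and Yener [10] achieve $1/2$ at algebraic irrational cross-ratios.
- **Helpers and common randomness.** Chen and Geng [11] find the GDoF of the symmetric helper channel, and Fritschek and Wunder [12] obtain constant gaps for the helper channel in certain ranges. Li and Chen [13] find how much common randomness removes the secrecy penalty in the symmetric sum GDoF.

We obtain the whole region for all parameters. To my knowledge, this is new even when $C=0$.

## 2. Results

### The polytope

Define
$$\delta_1=\min(n_{11}-n_{12},\,n_{21}-n_{22})^+,\qquad \delta_2=\min(n_{12}-n_{11},\,n_{22}-n_{21})^+ .$$
Both receivers see the top $\delta_i$ levels of $X_i$ without interference. At most one $\delta_i$ is positive. Put $m_{ki}=n_{ki}-\delta_i\ge0$. When discussing user $i$, abbreviate
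$$(a,b,c,d)=(m_{ii},m_{ij},m_{ji},m_{jj}).$$
In proofs these letters refer to $i=1$.

Each user has five layer rates $p_i,v_i,t_i,u_i,s_i\ge0$. Receiver $i$ has nine **entries**, each with a rate and a **ceiling**. The rate $t_i$ occurs twice.

| Rate | Ceiling |
|---|---|
| $p_i$ | $P_i:=(a-c)^+$ |
| $v_i$ | $V_i:=(a-c+\min(c,P_j))^+$ |
| $t_i$ | $(a-c+\min(c,d))^+$ |
| $u_i$ | $a$ |
| $s_i$ | $F_i:=\max(a,b)$ |
| $v_j$ | $\min(b,P_i)$ |
| $t_j$ | $M_i:=\min(a,b)$ |
| $u_j$ | $b$ |
| $t_i$ | $(b-d+\min(c,d))^+$ |

Let $\mathcal P$ be the set of pairs $R_i=p_i+v_i+t_i+u_i+s_i$ whose layer rates satisfy two conditions.

**(R)** At each receiver and for each $\ell\ge0$, the entries with ceiling at most $\ell$ have total rate at most $\ell$.

**(C)** $s_i\le C_{ij}+\delta_i$ for $i=1,2$, and $s_1+s_2+\max(u_1,u_2)\le C$.

It suffices to check (R) at the ceilings, so $\mathcal P$ is a polytope.

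**Theorem 1 (deterministic model).** If $n_{11}+n_{22}\ne n_{12}+n_{21}$, then $\mathcal C=\mathcal P$. Otherwise
$$\mathcal C=[0,(n_{11}-n_{21})^+]\times[0,(n_{22}-n_{12})^+].$$
Linear codes with zero error and perfect secrecy suffice.

### The Gaussian model

Let $n_*=\min n_{ki}$. Let $g$ be the cross-ratio $h_{11}h_{22}/(h_{12}h_{21})$ or its reciprocal, chosen so that $|g|\ge1$. Let $\kappa$ be the least positive integer such that, for all nonzero integers $\mu,\nu$ and $\lambda=\max(|\mu|,|\nu|)$,
$$(2\lambda)^\kappa\le2^{n_*}\quad\Longrightarrow\quad|g\mu+\nu|\ge(2\lambda)^{-\kappa}.\tag{1}$$
The condition is vacuous when $\kappa>n_*$. Hence $\kappa\le n_*+1$, and $\kappa=1$ if a gain vanishes.

**Theorem 2 (Gaussian model).** There is an absolute constant $K$ such that, for all real gains and all $C_0,C_{12},C_{21}\ge0$,
$$\begin{aligned}
(R_1,R_2)\in\mathcal C&\ \Longrightarrow\ \big((R_1-K)^+,(R_2-K)^+\big)\in\mathcal P,\\
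(R_1,R_2)\in\mathcal P&\ \Longrightarrow\ \big((R_1-K\kappa)^+,(R_2-K\kappa)^+\big)\in\mathcal C.
\end{aligned}$$
Moreover:

1. If $|g|>1$, then $\kappa\le1+n_*/\log|g|$.
2. For each integer $m\ge2$, we have $\kappa\le m$ simultaneously for all $n_*$, outside a set of $g$ of measure at most $10\cdot2^{-m}$ in each unit interval.
3. For every fixed irrational $g$, $\kappa=o(n_*)$ as $n_*\to\infty$. If $g$ is also not a Liouville number, $\kappa$ is bounded.

Changing the powers or noise variances does not change $g$. Part 2 therefore gives a gap of $O(\log(1/\varepsilon))$ outside a single set of relative measure $\varepsilon$, valid at every SNR. If $n_{ki}=\alpha_{ki}n+O(1)$ with $\alpha_{11}+\alpha_{22}\ne\alpha_{12}+\alpha_{21}$, part 1 gives a bounded gap as $n\to\infty$, with no exceptional gains. For the symmetric channel of [1], with $\alpha=n_{12}/n_{11}\ne1$, the gap is $O(1+1/|1-\alpha|)$.

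The next theorem shows that $\kappa$ cannot be replaced by an absolute constant.

**Theorem 3 (the exceptional gains).** Let $C=0$. Fix nonzero gains, multiply them all by $2^n$, and let $n\to\infty$. If $g$ is irrational, then $\mathcal C/n$ converges to
$$\{(d_1,d_2)\in\mathbb R_+^2:\ 2d_1+d_2\le1,\ d_1+2d_2\le1\}.$$
If $g$ is rational, then $\limsup_n\max_{\mathcal C}(R_1+R_2)/n<2/3$.

I do not optimize $K$ or determine the exact degrees of freedom at rational $g$.

### Closed forms

The definition of $\delta_i$ ensures $(a-b)(d-c)\ge0$. Consequently
$$F_1+F_2=\max(a+d,b+c).\tag{2}$$
Also $\min m_{ki}=n_*$, and $m_{ki}=F_k$ for both $k$ whenever $\delta_i>0$. By (2), the two ceilings of $t_i$ at receiver $i$ are $F_i$ and
$$\tau_i=\big(\min(a+d,b+c)-\max(c,d)\big)^+\le M_i .$$
Put $E_i=\max(P_i,\tau_i)$.

**Proposition 4.** Every point of $\mathcal P$ satisfies $R_i\le F_i$ and
$$R_i\le\max(V_i,\tau_i)+C,\tag{3}$$
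$$2R_i\le F_i+V_i+C,\tag{4}$$
$$R_1+R_2\le E_1+E_2+2C,\tag{5}$$
$$R_1+R_2\le\max(P_i,M_i)+P_j+C,\tag{6}$$
$$2R_i+R_j\le F_i+P_1+P_2+C.\tag{7}$$

(a) If $C=0$, these inequalities describe $\mathcal P$ in $\mathbb R_+^2$. The largest $R_1$, which is the value for the wiretap channel with a helper, is $\min\{\max(V_1,\tau_1),(F_1+V_1)/2\}$.

(b) Suppose $n_{11}=n_{22}=a$, $n_{12}=n_{21}=b$, $C_0=0$ and $C_{12}=C_{21}=C/2$. The largest symmetric rate in $\mathcal P$ is
$$\min\Big\{F,\ \ E+C,\ \ \max\big(P,\tfrac a2\big)+\tfrac C2,\ \ \tfrac{F+2P+C}{3}\Big\},\tag{8}$$
where $F=\max(a,b)$, $P=(a-b)^+$ and $E=\max(P,\,2\min(a,b)-F)$.

Together with Theorems 1 and 2, formula (8) answers the question studied in [1]. For example, the deterministic channel with $a=2$, $b=4$ and two conference bits each way has symmetric capacity $8/3$. The scheme in [1] achieves $5/2$.

### Methods

The scheme builds on aligned jamming [6, 9, 10], and on neutralizing shared data and shared random symbols [1, 3, 13]. Constant gaps outside an outage set were obtained for the X-channel by Niesen and Maddah-Ali [14]. Losses at rational gains were found for channels with three or more users by Etkin and Ordentlich [15].

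There are two main new ingredients. The converse extracts the five layer rates from an arbitrary code, which avoids any division into interference regimes. The Gaussian scheme uses random generalized arithmetic progressions modulo one, of rank $\kappa+4$, as constellations.

## 3. The converse

In this section signals are blocks of length $N$, and entropies are divided by $N$. We write $A\lesssim B$ for $A\le B+O(1)+o(1)$, with an absolute implied constant. We treat the Gaussian model first.

We use two standard consequences of the Gaussian maximum-entropy property.

**(F1)** If an integer vector $J$ can be estimated from $A$ with mean squared error at most $\sigma^2$ per coordinate, then $H(J|A)\le(\log\sigma)^++O(1)$.

**(F2)** Suppose $Y=f(A)+\Delta+Z$, where $Z$ is standard Gaussian and independent of $(A,B,\Delta)$. If the coordinates of $\Delta$ are bounded by $\sigma$, then $I(B;Y|A)\le\frac12\log(1+\sigma^2)$.

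### Step 1: remove the noise

Write $2^{\delta_i}X_i=T_i+\Xi_i$, with $T_i$ integral and $\Xi_i\in[0,1)^N$. Put $T=(T_1,T_2)$. Let $\gamma_{ki}=\pm2^{m_{ki}}$ have the sign of $h_{ki}$, taking $+$ if $h_{ki}=0$. Define
$$S_i=\lfloor\gamma_{ji}\Xi_i\rfloor,\qquad \bar Y_i=\lfloor\gamma_{ii}\Xi_i\rfloor+S_j .$$
Since $|2^{-\delta_i}h_{ki}-\gamma_{ki}|\le1$, we have, coordinatewise,
$$Y_k=\sum_i2^{-\delta_i}h_{ki}T_i+\bar Y_k+O(1)+Z_k.\tag{9}$$

By (F1), $H(T_i)\lesssim\delta_i$. If $\delta_i>0$, then $2^{\delta_i}Y_k/h_{ki}$ estimates $T_i$ with bounded mean squared error. Thus $H(T|Y_k)\lesssim0$ in all cases, and (9) gives $H(T,\bar Y_k|Y_k)\lesssim0$. By (F2), $I(W_k;Y_k|T,\bar Y_k)\lesssim0$. Fano's inequality and secrecy now give
$$H(W_i|T,\bar Y_i)\lesssim0,\qquad I(W_i;T,W_j,\bar Y_j)\lesssim0.\tag{10}$$

### Step 2: define the layer rates

Let $U$ consist of the common random bits and the conference transcript, and let $G=(U,T)$. Given the common bits, fixing a value of $G$ imposes one condition on transmitter 1's variables and a separate condition on transmitter 2's. Hence, as in Willems [16],
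$$(W_1,\Xi_1)\text{ and }(W_2,\Xi_2)\text{ are independent given }G.\tag{11}$$
Also $H(U)\le C$. Conditioning on everything transmitter $j$ initially knows shows that $I(W_i;U)\le C_{ij}$.

Consider the increasing chain of side information
$$G_i^0=G,\quad G_i^1=(G,W_j,\bar Y_j),\quad G_i^2=(G_i^1,S_j),\quad G_i^3=(G_i^1,\Xi_j).$$
Define nonnegative numbers by $s_i=I(W_i;G)$ and
$$\begin{aligned}
H(W_i|G_i^3)&=p_i,& H(W_i|G_i^2)&=p_i+v_i,\\
H(W_i|G_i^1)&=p_i+v_i+t_i,& H(W_i|G_i^0)&=p_i+v_i+t_i+u_i .
\end{aligned}$$
The five numbers sum to $R_i$. Given $\Xi_j$, the variables $\bar Y_j$ and $S_i$ determine each other. So (11) gives $p_i=H(W_i|G,S_i)$.

### Step 3: condition (C)

Since $T_j$ is independent of $(W_i,T_i)$ given $U$,
$$s_i=I(W_i;U,T_i)\lesssim C_{ij}+\delta_i.$$
By (10),
$$s_i+u_i=I(W_i;G_i^1)\lesssim H(U|T,W_j),\qquad s_j\lesssim I(W_j;U|T).$$
Adding these gives $s_1+s_2+u_i\lesssim H(U|T)\le C$.

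### Step 4: condition (R)

By symmetry it suffices to treat receiver 1. For $\ell\ge0$, set
$$A_\ell=\lfloor2^{-\ell}\gamma_{11}\Xi_1\rfloor,\qquad B_\ell=\lfloor2^{-\ell}S_2\rfloor .$$
These determine $\bar Y_1$ to within $O(2^\ell)$. Therefore
$$\ell\gtrsim I(W_1;\bar Y_1|G,A_\ell,B_\ell)+H(\bar Y_1|W_1,G,A_\ell,B_\ell).$$
By (10) and (11), the first term is $\gtrsim H(W_1|G,A_\ell)$. Conditioning further on $\Xi_1$ shows that the second is at least $H(S_2|G,B_\ell)$. Since $B_\ell$ is a function of $S_2$,
$$H(S_2|G,B_\ell)=\big[H(W_2|G,B_\ell)-p_2\big]+H(S_2|G,W_2,B_\ell).\tag{12}$$
We obtain
$$\ell\gtrsim H(W_1|G,A_\ell)+\big[H(W_2|G,B_\ell)-p_2\big]+H(S_2|G,W_2,B_\ell).\tag{13}$$

All three terms are nonnegative. To bound them below we use the following rule: if $G''$ includes $G'$ and $H(A|G'')\lesssim0$, then $H(W|G',A)\gtrsim H(W|G'')$.

The four levels of side information determine the inputs to within a constant multiple of these errors:

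| | $G_i^3$ | $G_i^2$ | $G_i^1$ | $G_i^0$ |
|---|---|---|---|---|
| $\Xi_1$ (with $i=1$) | $2^{-c}$ | $2^{-c+\min(c,P_2)}$ | $2^{-c+\min(c,d)}$ | $1$ |
| $\Xi_2$ (with $i=2$) | $2^{-b}$ | $2^{-b+\min(b,P_1)}$ | $2^{-b+\min(a,b)}$ | $1$ |

Indeed, $\bar Y_2=S_1+\lfloor\gamma_{22}\Xi_2\rfloor$. Its second summand is known exactly from $\Xi_2$, to within $O(2^{P_2})$ from $S_2$, and to within $O(2^d)$ with no information. An error of $1$ in $\Xi_1$ is always attainable. The second row is symmetric.

*First term of (13).* Knowing $\Xi_1$ to within $O(2^e)$ determines $A_\ell$ to within $O(1)$ if $\ell\ge a+e$. So this term is $\gtrsim$ the sum of those of $p_1,v_1,t_1,u_1$ whose ceilings, in the first four entries, are at most $\ell$.

*Second term.* Knowing $\Xi_2$ to within $O(2^e)$ determines $B_\ell$ to within $O(1)$ if $\ell\ge b+e$. So this term is $\gtrsim$ the sum of those of $v_2,t_2,u_2$ whose ceilings are at most $\ell$.

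*Third term.* The output $\bar Y_2$ determines $\Xi_2$ to within $O(2^{-d+\min(c,d)})$. If $\ell$ is at least the ninth ceiling, then
$$H(S_2|G,W_2,B_\ell)\gtrsim H(S_2|G_1^1)\ge I(W_1;S_2|G_1^1)=t_1 .$$

This proves (R), up to $\lesssim$, for $\ell<F_1$, where the entry $s_1$ is absent. For $\ell\ge F_1$, use (10) and (11):
$$R_1\lesssim I(W_1;\bar Y_1|T)\le H(\bar Y_1)-H(\bar Y_1|W_1,G,\Xi_1)\lesssim F_1-H(S_2|G).$$
By (12) and the last two estimates, $H(S_2|G)\gtrsim v_2+t_2+u_2+t_1$. This gives the remaining constraint.

### Step 5: conclusion

Each defining inequality of $\mathcal P$ holds up to a common additive error. All coefficients are nonnegative integers, and all right sides are nonnegative. Subtracting this error from every layer rate and taking positive parts therefore gives a feasible point. Letting $N\to\infty$ proves the first implication of Theorem 2.

In the deterministic model, replace each scaling $2^e$ by $z^e$, take $|\Xi_i|<1$, and use integer $\ell$. Then $Y_k$ and $(T,\bar Y_k)$ determine each other. Each determination of $A_\ell$ or $B_\ell$ above is exact, since there are no carries. The bounds $H(T_i)\le\delta_i$, $H(\bar Y_1)\le F_1$ and $H(\bar Y_1|A_\ell,B_\ell)\le\ell$ have no additive constant. Only the $o(1)$ errors remain, so $\mathcal C\subseteq\mathcal P$. ∎

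## 4. The signalling scheme

Fix feasible layer rates and omit layers of rate zero. Let $\Gamma=(\gamma_{ki})$ be an invertible matrix with $|\gamma_{ki}|=2^{m_{ki}}$.

Each layer has a constellation map $q\mapsto x(q)$ from labels to signals with $|x(q)|<1$. The layers $v,t,u$ also have a jamming symbol $x'=x(q')$, formed with the same map and an independent uniform label. User 1's layers contribute the following input vectors, and user 2's are symmetric.

| Layer | Contribution to the two inputs |
|---|---|
| $p$ | $(x/\gamma_{21},\ 0)$ |
| $v$ | $2^{\min(c,P_2)}\,(x/\gamma_{21},\ x'/\gamma_{22})$ |
| $t$ | $2^{\min(c,d)}\,(x/\gamma_{21},\ x'/\gamma_{22})$ |
| $u$ | $(x,0)+\Gamma^{-1}(0,\ \gamma_{21}x')$ |
| $s$ | $\Gamma^{-1}(2^{F_1}x,\ 0)$ |

Let $(\Xi_1,\Xi_2)$ now denote the sum of all contributions. In the layers $p,v,t,u$, the label of $x$ is data. The $v$ and $t$ jammers are private to the transmitter that sends them. Both transmitters must know the $u$ jammers and the $s$ labels.

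**Use of the conference.** Split $s_i=s_i'+s_i''$ with $s_i'\le C_{ij}$ and $s_i''\le\delta_i$. The $s_i$ label consists of $s_i'$ data bits, sent over the conference, and $s_i''$ common random key bits. Transmitter $i$ adds this key modulo 2 to $s_i''$ further data bits. It reads the result as an integer (or polynomial) $w_i$ and sends
$$2^{-\delta_i}(w_i+\Xi_i).\tag{14}$$
Thus the levels seen by both receivers carry a ciphertext, while its key reaches only the intended receiver.

The shorter of the two $u$ jammer labels is taken to be a prefix of the longer. The common randomness needed is therefore
$$s_1''+s_2''+\max(u_1,u_2)\le C-s_1'-s_2'.$$
The shared random bits and the unused conference capacity supply it.

**Received signals.** Direct substitution gives
$$\gamma_{11}\Xi_1+\gamma_{12}\Xi_2=L_1+\Delta_1,\qquad L_1=\sum_\alpha c_\alpha\xi_\alpha ,\tag{15}$$
where $\alpha$ runs over the entries of receiver 1. In the order of the table in Section 2, the $\xi_\alpha$ are:

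- the five symbols $x$ of user 1;
- the three sums $x+x'$ from user 2's layers $v,t,u$;
- the jammer $x'$ of user 1's layer $t$.

Each $|c_\alpha|$ equals $2^{\ell_\alpha}$, where $\ell_\alpha$ is the ceiling. The two $t_1$ coefficients have ratio $\gamma_{11}\gamma_{22}/(\gamma_{12}\gamma_{21})$.

The remainder $\Delta_1$ consists of user 2's $p$ symbol and user 1's $v$ jammer. Both have coefficients of magnitude at most 1. For the jammer, note that $v_1>0$ forces $P_2=d-b>0$. Define $L_2$ symmetrically.

### Proof of Theorem 1

Suppose $a+d\ne b+c$, and take $\gamma_{ki}=z^{m_{ki}}$. By (2), $|\det\Gamma|=2^{F_1+F_2}$. Hence $|\Xi_i|<1$, and (14) is an admissible input. Receiver $k$ reads $w_1,w_2$ and $\lfloor L_k\rfloor$ from its output.

Work over $N$ channel uses. A layer of rate $r$ has binary labels of length $\lfloor N(r-\varepsilon)^+\rfloor$. Put $x(q)=\Theta q$, where $\Theta$ has $N$ rows and independent entries uniform on $\{|x|<1\}$. Different layers use independent matrices.

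Since $x(q)+x(q')=x(q+q')$, the vector $\lfloor L_1\rfloor$ is a linear function of nine labels. Consider a nonzero tuple of labels with support $I$, and let $\ell_I=\max_{\alpha\in I}\ell_\alpha$.

Its nonzero labels give independent uniform symbols, unless the two $t_1$ labels are equal and nonzero. In that case those two terms merge. Their coefficients have different magnitudes, so the merged coefficient has the larger magnitude. In either case the tuple lies in the kernel with probability $2^{-N\ell_I}$.

By (R), at most $2^{N(\ell_I-\varepsilon)}$ tuples have support $I$. So both receivers' maps are injective with probability at least $1-2^{10-N\varepsilon}$. For large $N$, fix matrices with this property. Decoding is then error-free.

Receiver 2 sees user 1's data only through $w_1$ and three sums $q+q'$. These are one-time pads, and their keys are independent of everything else that receiver sees. In particular, user 2's $u$ jammer does not reach it. Secrecy is therefore perfect, and the same holds for user 2. Letting $\varepsilon\to0$ gives $\mathcal P\subseteq\mathcal C$.

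Finally, suppose $n_{11}+n_{22}=n_{12}+n_{21}$. By symmetry assume $e=n_{11}-n_{21}\ge0$. Then $Y_2=\lfloor z^{-e}Y_1\rfloor$. Secrecy forces $R_2=0$ and $NR_1\le H(Y_1^N|Y_2^N)+o(N)\le Ne+o(N)$. Rate $e$ is attained by silencing transmitter 2 and using the $e$ digits of $X_1$ seen only by receiver 1. ∎

## 5. Gaussian achievability

We now use the scheme symbol by symbol. Entropies refer to one channel use.

### Design gains

If $\kappa\le n_*$, take $\gamma_{ki}=2^{-\delta_i}h_{ki}$. Condition (1) gives $|g-1|\ge2^{-\kappa}$, so
$$|\det\Gamma|=2^{F_1+F_2}\,|1-1/g|\ge2^{F_1+F_2-\kappa-1}.\tag{16}$$

Condition (R) always implies $t_i\le\min(a,b,c,d)=n_*$. If $\kappa>n_*$, set $t_1=t_2=0$, which costs at most $\kappa$ per user. Take $\gamma_{ki}$ as in Section 3. If necessary, reverse the sign on one link with $n_{ki}=n_*$ so that $\gamma_{11}\gamma_{22}$ and $\gamma_{12}\gamma_{21}$ have opposite signs. The lower bound in (16) then holds again. The errors $|2^{-\delta_i}h_{ki}-\gamma_{ki}|$ are at most $2^{\kappa+1}$. They occur only where $\delta_i=0$, and hence where $w_i=0$.

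In both cases $|\Xi_i|\le2^{O(\kappa)}$. Divide the inputs (14) by a sufficiently large $\sigma=2^{O(\kappa)}$. Then $|X_i|\le1$, and
$$\sigma Y_k=\sum_i\gamma_{ki}w_i+L_k+\Delta_k'+\sigma Z_k,\qquad|\Delta_k'|\le\sigma .\tag{17}$$

### Constellations

Put $\rho=\kappa+4$. For a layer of rate $r$, let $B=2^{(\lfloor r/\rho\rfloor-1)^+}$, and omit the layer if $B=1$. Define
$$x(q)=\{\theta\cdot q\},\qquad q\in\{0,\dots,B-1\}^\rho,$$
where braces denote the fractional part. Choose $\theta$ uniformly in $[0,1)^\rho$, independently for each layer.

A label has at least $r-2\rho$ bits. Every retained layer satisfies $(2B)^\rho\le2^r$, so its label has at most $r-5$ bits. This slack lets the conference allocation of Section 4 be made in whole bits.

Each $\xi_\alpha$ in (15) lies in $[0,2)$ and is congruent to $\theta_\alpha\cdot q_\alpha$ modulo one. Here $q_\alpha$ is a label or a sum of two labels. Write $\mathbf q^{(k)}=(q_\alpha)$ for the tuple at receiver $k$.

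**Lemma 5.** The vectors $\theta$ can be chosen so that $H(\mathbf q^{(k)}\mid\lfloor L_k\rfloor)=O(\kappa)$ for both $k$.

*Proof.* Consider receiver 1, and let $r_\alpha$ be the rate of entry $\alpha$. Call a difference $\mathbf f=(f_\alpha)$ of two possible tuples *bad* if
$$\Big|\sum_\alpha c_\alpha\big(\{\theta_\alpha\cdot f_\alpha\}+e_\alpha\big)\Big|<1\quad\text{for some }e_\alpha\in\{-2,-1,0,1\}.$$
Two tuples consistent with the same $\lfloor L_1\rfloor$ have a bad difference. The conditional entropy is therefore at most the logarithm of the number of bad differences, including zero.

We show that the expectation of this number is $2^{O(\rho)}$. The same then holds for its sum over the two receivers, which proves the lemma. There are at most $4^9$ choices of $(e_\alpha)$ and $2^9$ supports $I=\{\alpha:f_\alpha\ne0\}$. Fix one of each, with $I$ nonempty. Each $f_\alpha$ has at most $2^{\rho+r_\alpha}$ values.

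*Case 1: the two $t_1$ differences are not both nonzero and parallel.* The variables $\{\theta_\alpha\cdot f_\alpha\}$, $\alpha\in I$, are independent and uniform. For the two entries that share a $\theta$, this holds because two linearly independent integer vectors define a surjective homomorphism $(\mathbb R/\mathbb Z)^\rho\to(\mathbb R/\mathbb Z)^2$.

The displayed event thus has probability at most $2\cdot2^{-\max_I\ell_\alpha}$. By (R), $\sum_Ir_\alpha\le\max_I\ell_\alpha$. The total contribution is $2^{O(\rho)}$.

*Case 2: they are nonzero and parallel.* This requires $t_1>0$, so $\kappa\le n_*$. Name the two entries $\alpha,\beta$ so that $c_\alpha=gc_\beta$. Write
$$f_\alpha=\mu y,\qquad f_\beta=\nu y,$$
with $\mu>0$, $\gcd(\mu,\nu)=1$ and $y\in\mathbb Z^\rho\setminus\{0\}$. The coordinates of both differences have magnitude less than $B$. Hence $\lambda=\max(\mu,|\nu|)<B$, and
$$(2\lambda)^\kappa\le(2B)^\rho\le2^{t_1}\le2^{n_*}.$$
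So (1) applies. For given $\lambda$ there are at most $4\lambda$ pairs $(\mu,\nu)$. For each pair there are at most $(3B/\lambda)^\rho\le2^{\rho+r_\beta}\lambda^{-\rho}$ vectors $y$.

The variable $\zeta=\{\theta_\alpha\cdot y\}$ is uniform, and the two entries contribute $c_\beta(g\{\mu\zeta\}+\{\nu\zeta\})$. This function of $\zeta$ has at most $2\lambda$ linear pieces, each of slope $c_\beta(g\mu+\nu)$. By (1), it falls in any given interval of length 2 with probability at most
$$2(2\lambda)^{\kappa+1}2^{-\ell_\beta}.$$

The other entries of $I$ give independent uniform variables, independent of $\zeta$. Let $J=I\setminus\{\alpha\}$, and condition on all variables except the one with the largest ceiling in $J$. The displayed event then has probability at most $2(2\lambda)^{\kappa+1}2^{-\max_J\ell}$.

Condition (R) gives $\sum_Jr\le\max_J\ell$. The total contribution is therefore at most
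$$2^{O(\rho)}\sum_{\lambda\ge1}\lambda^{\kappa+2-\rho}=2^{O(\rho)}\sum_{\lambda\ge1}\lambda^{-2}=2^{O(\rho)}.\qquad∎$$

### Rate and leakage

Fix the vectors given by Lemma 5. Let $D_i$ be the uniform data bits of user $i$ in one channel use, so that $H(D_i)\ge R_i-O(\kappa)$.

We have $|L_1|=O(2^{F_1})$. At most one $w_i$ is present, and its coefficient in (17) has magnitude $2^{F_1}$. Applying (F1), first to $w_i$ and then to $\lfloor L_1\rfloor$, gives
$$H(w_1,w_2,\lfloor L_1\rfloor\mid Y_1)=O(\kappa).$$
Since $D_1$ is a function of $(w_1,\mathbf q^{(1)})$, Lemma 5 gives
$$I(D_1;Y_1)\ge R_1-O(\kappa).\tag{18}$$

A sum $x(q)+x(q')$ is determined by $q+q'$ and one carry bit. Therefore
$$I\big(q;\,x(q)+x(q')\big)\le H(q+q')-H(q')+1\le\rho+1 .$$
The signal $L_2$ depends on user 1's layers only through three such sums. The ciphertext $w_1$ is a one-time pad whose key does not occur in $L_2$. The remaining variables in $(L_2,w_2,D_2)$ are independent of these. By (17) and (F2),
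$$I(D_1;Y_2|D_2)\le3(\rho+1)+\tfrac12.\tag{19}$$
The same bounds hold for user 2.

With fresh jammers and keys in each channel use, $(D_1,D_2)\mapsto(Y_1,Y_2)$ is a memoryless interference channel. For independent inputs, random wiretap coding achieves the rates
$$\big[I(D_i;Y_i)-I(D_i;Y_j|D_j)\big]^+,\qquad i=1,2,$$
simultaneously. This is [4, Theorem 2], in the form used for Gaussian outputs in [7]. Together with (18) and (19), it proves the second implication of Theorem 2.

### The bounds on $\kappa$

*Part 1.* If a positive integer $m$ satisfies $m\ge n_*/\log|g|$, then $(2\lambda)^m\le2^{n_*}$ implies $2\lambda\le|g|$. In that case $|g\mu+\nu|\ge|g|-\lambda\ge1$, so $\kappa\le m$.

*Part 2.* We may take $\mu>0$. In a unit interval of $g$, at most $3\mu$ integers $\nu$ can give $|g\mu+\nu|<1$. Each excludes a set of length at most $2(2\mu)^{-m}/\mu$. The total is at most $6\cdot2^{-m}\sum_\mu\mu^{-m}\le10\cdot2^{-m}$.

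*Part 3.* Fix $\varepsilon>0$ and put $m=\lceil\varepsilon n_*\rceil$. Only the finitely many pairs with $2\lambda\le2^{1/\varepsilon}$ matter. For irrational $g$, each satisfies $|g\mu+\nu|\ge2^{-m}$ once $n_*$ is large. If $g$ is not Liouville, then $|g\mu+\nu|\ge\eta\lambda^{-A}$ for some constants $\eta,A>0$. Any integer $m\ge\max(A,\log(1/\eta))$ then works for all $n_*$. ∎

## 6. Proof of Proposition 4

**Necessity.** Condition (R) at $\ell=F_i$ reads
$$R_i+t_i+v_j+t_j+u_j\le F_i,\tag{20}$$
which gives $R_i\le F_i$. Each remaining inequality is a sum of consequences of (R) and (C):

- For (3), add $p_i+v_i+t_i\le\max(V_i,\tau_i)$ and $s_i+u_i\le C$.
- For (4), add (20), $p_i+v_i\le V_i$ and $s_i+u_i\le C$.
- For (5), add $p_i+v_j+t_i\le E_i$ and $s_i+u_i\le C$ for both $i$.
- For (6), note that $p_i+v_j+t_i+t_j+u_k\le\max(P_i,M_i)$ for some $k\in\{1,2\}$. Add $p_j+v_i\le P_j$ and $s_1+s_2+u_{3-k}\le C$.
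- For (7), add (20), $p_i\le P_i$, $p_j+v_i\le P_j$ and $s_1+s_2+u_i\le C$.

**Part (a).** Let $C=0$, and let $(R_1,R_2)$ satisfy the inequalities. If $R_i\le P_i$ for both $i$, use only the $p$ layers. Otherwise (5) lets us number the users so that $R_1>P_1$ and $R_2\le E_2$. Set $s_i=u_i=v_2=0$, $p_1=P_1$, and
$$v_1=\max\{0,\ R_1-E_1,\ \min(R_1-P_1,\,V_1-P_1,\,P_2-R_2)\},$$
$$t_1=R_1-P_1-v_1,\qquad t_2=(R_2+v_1-P_2)^+,\qquad p_2=R_2-t_2 .$$

By (3), $R_1>E_1$ implies $R_1\le V_1$. Hence $v_1\le V_1-P_1\le\min(c,P_2)$, and all rates are nonnegative. The definition of $v_1$ and (5) give $P_i+t_i\le E_i$ for both $i$. In particular, $P_i+t_i\le\tau_i$ whenever $t_i>0$. With (3), this verifies every constraint at receiver 1 that involves only $p_1$, $v_1$ and the $t_1$ entry of ceiling $\tau_1$.

*Suppose $t_2=0$.* At receiver 1 it remains to check $R_1+t_1\le F_1$. This follows from $R_1\le F_1$, (4), (7) and
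$$t_1\le\max(0,\ R_1-V_1,\ R_1+R_2-P_1-P_2).$$
At receiver 2 we have $v_1+p_2\le P_2$. Next, $v_1+t_1\le M_2$, because (3) gives $R_1\le(a-c+M_2)^+\le P_1+M_2$. Finally, $v_1+t_1+p_2\le\max(P_2,M_2)$ is (6).

*Suppose $t_2>0$.* Then $v_1=(R_1-E_1)^+$, $v_1+p_2=P_2$ and $t_1+t_2=R_1+R_2-P_1-P_2$. By (6),
$$P_i+t_1+t_2\le M_i\qquad(i=1,2).\tag{21}$$
Also $R_1+t_1+t_2\le F_1$ is (7). The only constraints left are
$$R_1+t_2\le\max(V_1,M_1),\qquad P_2+t_1+2t_2\le F_2 .$$
If $v_1=0$, they follow from (21) and (7).

If $v_1>0$, then $R_1\le V_1\le a-c+P_2$, while $t_2\le\tau_2-P_2\le b+c-\max(a,b)-P_2$. Adding gives $R_1+t_2\le M_1$. Moreover, $P_1+t_1=E_1\ge\tau_1$, so (21) gives $t_2\le M_1-\tau_1$. Therefore
$$P_2+t_1+2t_2\le M_1+M_2-\tau_1\le\max(a+d,b+c)-\max(a,b)=F_2 .$$

The helper value is an upper bound by (3) and (4). It is attained by $p_1=P_1$, $v_1=V_1-P_1$ and $t_1=\min\{(\tau_1-V_1)^+,(F_1-V_1)/2\}$.

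**Part (b).** The upper bound follows from $R_i\le F_i$ and (5)–(7). Let $R$ equal (8), so that $R\ge P$. Put
$$r=R-P,\qquad \ell_0=\min\{(\min(a,b)-P)^+,\ F-R\}.$$
The last two terms of (8) say that $2r\le\ell_0+C$. Give both users the rates
$$p=P,\quad v=0,\quad t=(r-C)^+,\quad s=(r-\ell_0)^+,\quad u=r-t-s.$$
At most one of $s,t$ is positive. It follows that $u\ge0$, $2s+u\le C$ and $2t+u\le\ell_0$. The second term of (8) gives $p+t\le E$. These inequalities imply (C) and (R). ∎

## 7. Proof of Theorem 3

Here $P_i,V_i=O(1)$ and $\tau_i,M_i,F_i=n+O(1)$. By Proposition 4(a), $\mathcal P/n$ converges to the stated region. For irrational $g$, Theorem 2 and $\kappa=o(n)$ complete the proof.

Now suppose $h_{11}h_{22}/(h_{12}h_{21})=\mu/\nu$ with nonzero integers $\mu,\nu$. We use two inequalities for independent $\mathbb Z^N$-valued variables of finite entropy. The first is the Kaimanovich–Vershik inequality, a consequence of data processing:
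$$H(A+B+D)+H(B)\le H(A+B)+H(B+D).\tag{22}$$
The second is due to Wu, Shamai and Verdú [17]. With $\omega=7\lfloor\log|\mu|\rfloor+7\lfloor\log|\nu|\rfloor+2$,
$$H(\mu A+\nu B)-H(A+B)\le\omega\,\big(2H(A+B)-H(A)-H(B)\big).\tag{23}$$

**Lemma 6.** There is a constant $\Lambda=\Lambda(\mu,\nu)$ such that all independent $X,Y\in\mathbb Z^N$ of finite entropy satisfy
$$H(\mu X+\nu Y)\le\tfrac54H(X)+\Lambda\,\big(H(X+Y)-H(X)\big).$$

*Proof.* Put $\varepsilon=H(X+Y)-H(X)$ and $J=2\omega+1$. Let $\Sigma_k$ and $\Sigma_k'$ each be a sum of $k$ fresh independent copies of $Y$. Iterating (22) gives
$$H(\Sigma_k)\le H(X+\Sigma_k)\le H(X)+k\varepsilon .$$
Adding an independent variable cannot decrease entropy. So (22) and (23) give
$$\begin{aligned}
H(\mu X+\nu Y)&\le H(\mu X+\mu\Sigma_k+\nu\Sigma_k')\\
&\le H(X+\Sigma_k)+H(\mu\Sigma_k+\nu\Sigma_k')-H(\Sigma_k)\\
&\le H(X)+k\varepsilon+J\big(H(\Sigma_{2k})-H(\Sigma_k)\big).
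\end{aligned}$$
Average over $k=1,2,4,\dots,2^{4J-1}$. The last term telescopes to at most $\frac14(H(X)+2^{4J}\varepsilon)$. Thus $\Lambda=2^{4J}$ works. ∎

Take any reliable and secure sequence of codes. Divide entropies by $N$, and let $\lesssim$ hide constants that may depend on the fixed gains but not on $n$.

Set $X=\lfloor h_{21}X_1\rfloor$ and $Y=\lfloor h_{22}X_2\rfloor$, using the scaled gains. The pairs $(W_1,X)$ and $(W_2,Y)$ are independent. Up to bounded errors and noise, receiver 2 sees $X+Y$, and receiver 1 sees a fixed nonzero multiple of $\mu X+\nu Y$. By (F1) and (F2), reliability and secrecy hold up to $\lesssim$ for these integer outputs.

Reliability gives
$$H(Y)\lesssim n-R_1,\qquad H(X)\lesssim n-R_2,$$
$$H(X|W_1)\lesssim H(X)-R_1,\qquad H(Y|W_2)\lesssim H(Y)-R_2 .$$
Receiver 2 decodes $W_2$ and learns nothing about $W_1$. Hence
$$H(X+Y|W_2)\lesssim H(X+Y|W_1,W_2)\le H(X|W_1)+H(Y|W_2).$$
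It follows that
$$0\le H(X+Y|W_2)-H(X)\lesssim H(Y)-R_1-R_2\lesssim n-2R_1-R_2.\tag{24}$$

In the same way, secrecy at receiver 1 gives
$$H(\mu X+\nu Y|W_1,W_2)\gtrsim H(\mu X+\nu Y|W_1)\ge H(Y)\gtrsim R_1+R_2,$$
where the last step uses (24). Apply Lemma 6 conditionally on each value of $W_2$, average, and use (24):
$$R_1\lesssim I(W_1;\mu X+\nu Y|W_2)\lesssim\tfrac54(n-R_2)+\Lambda(n-2R_1-R_2)-R_1-R_2 .$$
Every limit point $(d_1,d_2)$ of $\mathcal C/n$ therefore satisfies
$$2d_1+\tfrac94d_2\le\tfrac54+\Lambda(1-2d_1-d_2).$$
The point $(1/3,1/3)$ violates this inequality. It is the only point of the limiting outer region with $d_1+d_2\ge2/3$. Compactness completes the proof. ∎
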